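\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\AC}{{AC}}
\newcommand{\BV}{{BV}}
\newcommand{\CTPP}{{CTPP}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\lam}{\boldsymbol{\lambda}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\vf}{vf}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\title{$\AC(\sigma)$ operators on superreflexive spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{47B40}
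\keywords{Functions of bounded variation, absolutely continuous functions, functional calculus, well-bounded operators, superreflexive spaces.}

\begin{document}

\begin{abstract}
Ashton and Doust showed that an $\AC(\sigma)$ operator $T$ has an absolutely continuous functional calculus on every compact neighbourhood of its spectrum, and raised the conjecture that it has one on the spectrum itself. In this paper we prove the conjecture on every superreflexive Banach space, with no condition on the spectrum. This covers Hilbert spaces and the $L^p$ spaces with $1<p<\infty$. We also show that superreflexivity cannot be weakened to reflexivity.
\end{abstract}

\maketitle

\section{Introduction}

A normal operator has a functional calculus for the continuous functions on its spectrum. Operators whose spectral expansions converge only conditionally require a smaller algebra. For real spectra this leads to the well-bounded operators of Smart and Ringrose (see \cite{Dow}). To deal with complex spectra, Ashton and Doust \cite{AD1} defined a Banach algebra $\AC(\sigma)$ of absolutely continuous functions on any nonempty compact set $\sigma\subseteq\mC$. An operator $T\in B(X)$ is an $\AC(\sigma)$ operator if there is a bounded unital homomorphism $\psi:\AC(\sigma)\to B(X)$ which sends the identity function $\lam$ to $T$.

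It is shown in \cite[Section 6]{AD2} that such an operator is an $\AC(\overline U)$ operator for every bounded open set $U\supseteq\sigma(T)$. The same paper raises the conjecture that $T$ is an $\AC(\sigma(T))$ operator, and confirms it for well-bounded operators. The approach proposed there depends on extending absolutely continuous functions from $\sigma(T)$ to a square. Doust and Stoneham \cite{DS} constructed such extensions for a class of sets built from polygons and convex curves, and applied them to $\AC(\sigma)$ operators. They record the general problem as open.

Here we restrict the Banach space and allow the spectrum to be arbitrary. Our main result, Theorem~\ref{main}, says that if $X$ is superreflexive then
\[ \norm{\psi(f)}\le C\norm{f}_{\BV(\sigma(T))}\qquad(f\in\AC(\sigma)), \]
where $C$ depends only on $X$ and $\norm\psi$. The conjecture is therefore true on Hilbert spaces, on $L^p$ spaces and Schatten classes with $1<p<\infty$, and on all uniformly convex spaces. The theory of well-bounded operators suggests that reflexivity, or just weak compactness of the calculus, ought to be enough. Theorem~\ref{reflexive} shows that it is not.

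Section~\ref{prelim} relates two dimensional variation to measures on the set of lines. Section~\ref{covering} contains a covering theorem, which is the geometric part of the proof. In Section~\ref{support} we combine it with an inequality of James to prove the main result. Sections~\ref{stairs} and~\ref{example} construct the example on a reflexive space.

Several tools are borrowed. The duality between crossing numbers and weighted families of lines is familiar from work on spanning trees of low crossing number \cite{CW,HP}. We also use McShane's extension formula, the sampling theorems of Vapnik and Chervonenkis, and Young's method \cite{Y} of obtaining representations on reflexive spaces from the factorization theorem in \cite{DFJP}.

Throughout we identify $\mC$ with $\mR^2$ and write $z=(x,y)$. The closed unit disc is $D$, and $\overline{zz'}$ is the closed segment from $z$ to $z'$. The symbols $\lesssim$ and $\asymp$ hide absolute constants, unless a subscript shows a dependence.

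\section{$\BV(\sigma)$, $\AC(\sigma)$ and measures on lines}\label{prelim}

We use the form of the definitions given in \cite{DS}. For a list $S=[z_0,\dots,z_n]$ let $\gamma_S$ be the polygonal path through its points, and let $\vf(S)$ be the largest number of components of $\gamma_S^{-1}(\ell)$ as $\ell$ ranges over all lines. Put
\[ \var(f,\sigma)=\sup_{S\subseteq\sigma}\frac{1}{\vf(S)}\sum_{i=1}^n|f(z_i)-f(z_{i-1})| \]
and $\norm f_{\BV(\sigma)}=\norm f_\infty+\var(f,\sigma)$. The algebra $\AC(\sigma)$ is the closure in this norm of the polynomials in $x$ and $y$. The norm is affine invariant, and $\var(fg)\le\norm f_\infty\var(g)+\norm g_\infty\var(f)$. An absolutely continuous function of one coordinate lies in $\AC(\sigma)$, with norm at most its classical norm. The $C^1$ functions, and the space $\CTPP(\sigma)$ of continuous functions which are affine on each triangle of a finite triangulation, are dense subspaces of $\AC(\sigma)$. For these facts see \cite{AD1,DLS}.

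A line \emph{separates} $z$ and $z'$, or \emph{crosses} $\overline{zz'}$, if the two points lie strictly on opposite sides of it. Given a positive measure $\mu$ on lines, let $d_\mu(z,z')$ be the measure of the lines which separate $z$ and $z'$, and let $\mu[S]$ be the measure of the lines which meet a set $S$. No line crosses more than $\vf(S)$ edges of $\gamma_S$, and so
\begin{equation}\label{upper}
 |f(z)-f(z')|\le d_\mu(z,z')\text{ on }\sigma\quad\Longrightarrow\quad\var(f,\sigma)\le\norm\mu .
\end{equation}
Let $\Lambda$ be the invariant measure on lines for which $d_\Lambda(z,z')=|z-z'|$. Then $\Lambda[D]=\pi$, and $\diam S\le\Lambda[S]\le\pi\diam S$ for convex $S$.

We need two facts about a class $\mathcal C$ of sets defined by a fixed semialgebraic formula with real parameters. Such a class has finite VC dimension. Let $\mu$ be a probability measure and $\mu_n$ the empirical measure of $n$ independent samples. First, $\mu_n\to\mu$ uniformly on $\mathcal C$, almost surely \cite{VC}. Second, by the relative deviation inequality (see \cite{CGM}), for each $n\ge2$ we have with positive probability
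\begin{equation}\label{relative}
 \mu(E)\le2\mu_n(E)+C_{\mathcal C}\frac{\log n}{n}\qquad\text{for all }E\in\mathcal C .
\end{equation}

For a finite positive measure $w$ on $\sigma\times\sigma$ put
\[ \crs(w)=\sup_\ell w\{(z,z'):\ell\text{ separates }z\text{ and }z'\}. \]
The function of $\ell$ here is lower semicontinuous, so the supremum is also an essential supremum with respect to $\Lambda$.

\begin{lem}\label{lower}
If $f\in\BV(\sigma)$ is continuous then
\[ \int|f(z)-f(z')|\,dw\le2\crs(w)\var(f,\sigma). \]
\end{lem}

\begin{proof}
By sampling, we may assume that $w$ is a sum of $N$ unit masses. Let $S$ run $2k$ times along each of the corresponding segments in turn. Apart from an initial component, each component of $\gamma_S^{-1}(\ell)$ begins on an edge which starts off $\ell$. That edge is crossed by one of two lines parallel and very close to $\ell$. Hence $\vf(S)\le1+4k\crs(w)+2N$. Now let $k\to\infty$.
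\end{proof}

Until the end of Section~\ref{support}, $Q$ denotes the square $[-\frac12,\frac12]^2$.

\begin{lem}\label{approx}
Let $K\subseteq Q$ be compact, let $p$ be real and continuous with $\norm p_{\BV(K)}\le\frac14$, and let $\delta>0$. There are a real $G\in C^\infty(\mR^2)$ and a measure $\mu$ of mass $\frac12$, with continuous density and carried by the lines meeting $2D$, such that $\norm G_\infty\le1$, $|G-p|\le\delta$ on $K$, and $|G(z)-G(z')|\le d_\mu(z,z')$ for all $z,z'$.
\end{lem}

\begin{proof}
Consider the measures $\mu$ of mass $\frac12$ with continuous density which are carried by the lines meeting $\frac32D$. Each $d_\mu$ is a continuous pseudometric. We claim that one of them satisfies $|p(z)-p(z')|<d_\mu(z,z')+\delta/2$ on $K\times K$. If not, the Hahn--Banach theorem in $C(K\times K)$ gives a probability measure $w$ with
\[ \int|p(z)-p(z')|\,dw\ge\frac\delta2+\sup_\mu\int d_\mu\,dw=\frac\delta2+\frac12\crs(w), \]
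contrary to Lemma~\ref{lower}. The function $G(z)=\min_{z'\in K}(p(z')+d_\mu(z,z'))$ now has the required properties, with $\delta/2$ in place of $\delta$, except for smoothness. Average both $G$ and $\mu$ smoothly over small translations.
\end{proof}

Let $e_\ell$ denote a unit normal to the line $\ell$.

\begin{lem}\label{field}
Let $\phi$ be a real linear functional on the real functions in $C^1(Q)$ with $|\phi(f)|\le\norm f_{\BV(Q)}$. There are a signed measure $\nu_0$, a positive measure $V$ and a Borel unit vector field $v$ on $Q$ such that $\phi(f)=\int f\,d\nu_0+\int\nabla f\cdot v\,dV$ and
\begin{equation}\label{cross}
 \int_{\dist(z,\ell)\le\tau}|v\cdot e_\ell|\,dV\le2\tau
\end{equation}
for all lines $\ell$ and all $\tau>0$. Every square of side $t$ has $V$-measure at most $2t$, and $\int|\nabla G\cdot v|\,dV\le\frac12$ whenever $G$ is as in Lemma~\ref{approx}.
\end{lem}

\begin{proof}
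The bound for squares follows from \eqref{cross} in two perpendicular directions. The vector measures $M=vV$ which satisfy \eqref{cross} thus form a weak$^*$ compact convex set $\mathcal M$. Given a list $S$, orient its edges in any way, add their tangent vector measures and divide by $\vf(S)$. The result lies in $\mathcal M$. Hence $\var(f,Q)\le\sup_{M\in\mathcal M}\int\nabla f\cdot dM$, and the representation follows from the Hahn--Banach theorem.

Write $d\mu=\omega(e,t)\,de\,dt$, where $(e,t)$ stands for the line $z\cdot e=t$. Then $|\nabla G(z)\cdot v|\le\int|v\cdot e|\,\omega(e,z\cdot e)\,de$. By \eqref{cross}, the image of $|v\cdot e|V$ under $z\mapsto z\cdot e$ has density at most $1$. The last assertion follows on integrating.
\end{proof}

\section{A covering theorem}\label{covering}

In this section $K\subseteq Q$ is compact, $p\in\CTPP(Q)$ is real, and $V$ and $v$ satisfy \eqref{cross}. Put $a=|\nabla p\cdot v|$ inside the triangles on which $p$ is affine, and $a=0$ on their edges.

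An arrangement of $n$ lines may have about $n^2$ cells. The next theorem says, roughly, that little more than $n$ cells are needed to cover most of $K$, provided that the lines control the increments of $p$ on $K$.

\begin{thm}\label{cover}
Let $\mu$ be a probability measure on the lines meeting $D$ such that $|p(z)-p(z')|\le\mu[\overline{zz'}]$ for all $z,z'\in K$. Let $m\ge4$ be an integer and let $\kappa=1/m$. For all large $n$, the set $K$ is contained in the union of
\begin{enumerate}
\item finitely many lines,
\item a Borel set $Z$ with $\int_Za\,dV\le C_m$, where $C_m$ depends only on $m$, and
\item at most $n^{1+5\kappa}$ open convex polygons $S\subseteq Q$, each with $\mu[S]\le n^{3\kappa-1}$.
\end{enumerate}
\end{thm}

We first set up some notation. By \eqref{relative} there is a family $\cL$ of $n$ lines meeting $D$, counted with repetition, such that
\begin{equation}\label{sample}
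 \mu[S]\le\bigl(2N[S]+C\log n\bigr)/n
\end{equation}
for every segment $S$ and every open convex polygon $S$ with at most seven sides. Here $N[S]$ is the number of members of $\cL$ which meet $S$.

Let $F_\ell$ be a signed distance function for $\ell$, and define a metric on lines by $\rho(\ell,\ell')=\min_\pm\max_D|F_\ell\pm F_{\ell'}|$. If $\ell_z$ is the line through $z\in Q$ in the direction $v(z)$, then
\begin{equation}\label{metric}
 \max\{\dist(z,\ell),|v\cdot e_\ell|\}\le\rho(\ell_z,\ell)\le\dist(z,\ell)+3|v\cdot e_\ell| .
\end{equation}
Call $z\in K$ \emph{regular} if $a(z)\ge1$, if $z$ lies on no line of $\cL$, and if
\begin{equation}\label{regular}
 \dist(z,\ell)\le r\quad\Longrightarrow\quad\rho(\ell_z,\ell)\le n^4r
\end{equation}
whenever $\ell,\ell',\ell''\in\cL$ and $r$ is $\rho(\ell',\ell'')$ or $n^{-5}\rho(\ell',\ell'')$. Where \eqref{regular} fails for a given $\ell$ and $r>0$ we have $|v\cdot e_\ell|\ge n^4r/4$. By \eqref{cross} this happens on a set of $V$-measure at most $8n^{-4}$. There are at most $2n^3$ choices of $(\ell,r)$. So, for large $n$, the integral of $a$ over the nonregular points of $K$ lying on no line of $\cL$ is at most $V(Q)+1\le3$.

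The next lemma selects, for each regular $z$, some members of $\cL$ which we call \emph{light} for $z$. We write $W(z,s)$ for the number of these which meet the segment with endpoints $z\pm sv(z)/a(z)$. Put $A=7m+6$.

\begin{lem}\label{labels}
For large $n$ one can choose the light lines in a Borel way, and attach a label to each regular point outside a finite union of lines, so that the following hold.
\begin{enumerate}
\item For each $\ell\in\cL$ there is a set $I(\ell)$ of at most $Am$ integers such that, if $\ell$ is light for $z$, then for some $k\in I(\ell)$
\begin{equation}\label{level}
 n^{-k-7m-1}<\rho(\ell_z,\ell)\le2n^{1-k}.
\end{equation}
\item The number of labels is $\lesssim_{m,p}n^{1+3\kappa}(\log n)^2$.
\item The points with a given label have the same light lines. They lie in an open triangle $\Delta\subseteq Q$ on which $p$ is affine, and every member of $\cL$ which meets $\Delta$ is light for them.
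\item If $z$ and $z'$ have the same label then $N[\overline{zz'}]\le2W(z,|p(z)-p(z')|)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $B=n^\kappa$. For $k\in\mathbb Z$, join two members of $\cL$ if their distance is at most $n^{-k}$, and let the \emph{cluster} $C_k(\ell)$ be the component containing $\ell$. Clusters of level $k$ have diameter less than $n^{1-k}$ and are more than $n^{-k}$ apart. Any two clusters are nested or disjoint, so fewer than $2n$ different sets occur as clusters.

Let $z$ be regular and let $\ell_z^*$ be the first member of $\cL$ nearest to $\ell_z$. Write $C_k=C_k(\ell^*_z)$, and define $i$ by $n^{-i-1}<\rho(\ell_z,\ell_z^*)\le n^{-i}$. Let $j=j(z)$ be the largest integer $j\le i$ with $|C_{j-7}|\le B|C_j|$. Since $B^m=n$, we have $j\ge i-7m$.

For $\ell\in\cL$ let $k$ be the largest integer $k\le j$ with $\ell\in C_k$. Then \eqref{level} holds. The upper bound is clear. If $k=j$, the lower bound follows from $\rho(\ell_z,\ell)>n^{-i-1}$. If $k<j$, it follows from $2\rho(\ell_z,\ell)\ge\rho(\ell_z^*,\ell)>n^{-k-1}$. Declare $\ell$ to be light if $k$ belongs to
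\[ I(\ell)=\{k':|C_{k'}(\ell)|>B|C_{k'+A}(\ell)|\}. \]
This set has fewer than $m$ elements in each residue class modulo $A$. This proves (1).

If $\ell$ is not light, call $H=C_{k+A}(\ell)$ a \emph{heavy cluster}. All members of $H$ have the same $k$, so the heavy clusters partition the lines which are not light. Also $H\subseteq C_k$ and $|H|\ge|C_k|/B$. Since the $C_k$ are nested, at most $2B$ heavy clusters have $|C_k|$ in a given range $[2^s,2^{s+1})$. Thus there are $\lesssim B\log n$ heavy clusters.

The \emph{type} of $z$ consists of the sets $C_j$ and $C_{j-7}$ and the family of heavy clusters. It is determined by $C_j$ and $j$. For a fixed set $C=C_j$, it is the same for all $j$ such that $C$ is a cluster at every level from $j-7$ to $j+A$. There are therefore $\lesssim_mn$ types. Call the light lines in $C_{j-7}$ the \emph{inner} lines of the type. If $\ell$ is inner then $j\in I(\ell)+\{0,\dots,7\}$, and $C_j$ is one of at most $B$ subclusters of $C_{j-7}(\ell)$. Hence
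\begin{equation}\label{types}
 \sum_{\text{types}}(1+\text{number of inner lines})\lesssim_mnB .
\end{equation}

Fix a member $\ell_H$ of each cluster $H$. Inside $D$, all the lines of $H$ lie in the closed strip of half-width $\diam H$ about $\ell_H$. If $H$ is heavy for $z$ then $n^4\diam H<n^{-k-7m-1}$, so $z$ lies outside this strip by \eqref{regular} and \eqref{level}. For each type, cut the triangles of $p$ along the boundaries of the strips of its heavy clusters, and triangulate. This gives $\lesssim_p(B\log n)^2$ open triangles, and we discard the lines containing their edges. On each triangle choose a direction along which $p$ is constant, and call it upwards. The \emph{rank} of $z$ is the number of inner lines, not parallel to this direction, which pass below $z$. The label of $z$ consists of its type, triangle and rank. Now (3) is clear and (2) follows from \eqref{types}.

Suppose that $z$ and $z'$ have the same label. Let $z''$ be the point of $\ell_z$ at which the affine extension of $p|\Delta$ takes the value $p(z')$. With $j=\min\{j(z),j(z')\}$ we have $\rho(\ell_z,\ell_{z'})\le2n^{1-j}$. Since $a(z)\ge1$,
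\[ |z'-z''|\le\Lip(p)\dist(z',\ell_z)\le2\Lip(p)\,n^{1-j}<n^{2-j}. \]
If $\ell\notin C_{j-7}$, put $r=n^{-5}\rho(\ell,\ell^*_{z'})$. Then $r>n^{2-j}$ and $\rho(\ell_{z'},\ell)\ge n^5r/2$, so $\dist(z',\ell)>r$ by \eqref{regular}. It follows that every light line which meets $\overline{z''z'}$ is inner.

Put $W=W(z,|p(z)-p(z')|)$. At most $W$ light lines meet $\overline{zz''}$. By symmetry suppose that $z'$ is not below $z''$. A member of $\cL$ which meets $\overline{zz'}$ but not $\overline{zz''}$ is then an inner line passing below $z'$ and above $z$. As the ranks agree, there are just as many inner lines passing above $z'$ and below $z$ as there are passing below $z'$ and above $z$. A line above $z'$ is also above $z''$, so if it is below $z$ it meets $\overline{zz''}$. Thus $N[\overline{zz'}]\le W+W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cover}]
Let $h_1=\lfloor(1-\kappa)\log_2n\rfloor$. For regular $z$ put
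\[ J(z)=\{h\in\{0,\dots,h_1\}:W(z,2^{-h})\ge n2^{-h}/16\}. \]
We first show that $J(z)$ is usually small. Let $s=2^{-h}/a(z)$, so that $n^{-2}\le s\le1$. If $\ell$ is counted by $W(z,2^{-h})$ then $\dist(z,\ell)\le s|v\cdot e_\ell|$. By \eqref{metric} and \eqref{level}, $s|v\cdot e_\ell|$ lies in $[n^{-k-A},n^{2-k}]$ for some $k\in I(\ell)$. Let $\tau$ be the power of $2$ with $\tau/2<s|v\cdot e_\ell|\le\tau$. Then $\tau$ belongs to a set $\mathcal T(\ell)$, independent of $z$ and $h$, with $\lesssim m^3\log n$ elements. For fixed $z$ and $\ell$, different $h$ give different $\tau$. Since $2^ha(z)=1/s<2|v\cdot e_\ell|/\tau$, we obtain
\begin{align*}
 \int_{\text{regular}}|J(z)|\,a\,dV
 &\le\frac{16}n\sum_h\int_{\text{regular}}2^ha(z)W(z,2^{-h})\,dV\\
 &\le\frac{16}n\sum_{\ell\in\cL}\sum_{\tau\in\mathcal T(\ell)}\frac2\tau\int_{\dist(z,\ell)\le\tau}|v\cdot e_\ell|\,dV
 \ \lesssim\ m^3\log n .
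\end{align*}
Choose $\vartheta\in(0,\kappa)$, depending only on $m$, so that $\sum_J2^{|J|}\le n^\kappa$ for large $n$, the sum being over the sets $J\subseteq\{0,\dots,h_1\}$ with $|J|\le\vartheta\log_2n$. Let $Z$ consist of the nonregular points of $K$ on no line of $\cL$, and the regular points with $|J(z)|>\vartheta\log_2n$. Then $\int_Za\,dV\le C_m$.

Group the labelled points outside $Z$ according to their label and their set $J$. Suppose that two points of one group satisfy $2^{-h-1}<|p(z)-p(z')|\le2^{-h}$, where $0\le h\le h_1$ and $h\notin J$. By \eqref{sample} and Lemma~\ref{labels}(4),
\[ |p(z)-p(z')|\le2^{-h-2}+C(\log n)/n<2^{-h-1}, \]
which is impossible. The oscillation of $p$ on $K$ is at most $1$. We may thus run through $h=0,\dots,h_1$, bisecting the ranges of $p$ only when $h\in J$, and split the group into at most $2^{|J|}$ classes on which $p$ oscillates by at most $2^{-h_1-1}$. For large $n$ there are at most $n^{1+5\kappa}$ classes in all.

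Fix a class $Y$, with triangle $\Delta$, and choose $h\notin J$ with $h_1-\vartheta\log_2n\le h\le h_1$. Then $W(z,2^{-h})\le n^{2\kappa}$ for all $z\in Y$. Let $E_z$ be the part of $\ell_z$ on which the affine extension of $p|\Delta$ lies between $\inf_Yp$ and $\sup_Yp$. At most $n^{2\kappa}$ light lines meet $E_z$. The endpoints of these segments lie on two parallel lines, so their closed convex hull is a possibly degenerate trapezoid. Let $S$ be the intersection of its interior with $\Delta$. Then $S$ has at most seven sides, and it covers $Y$ apart from finitely many lines.

Choose $z_1,\dots,z_4\in Y$ so that endpoints of the $E_{z_i}$ are very close to the corners of the trapezoid. Since $\cL$ is finite, we may arrange that every member of $\cL$ which meets $S$ meets the convex hull of these four segments. Such a line is light, and it meets the connected set $\bigcup_i(E_{z_i}\cup\overline{z_1z_i})$. Hence $N[S]\le10n^{2\kappa}$ by Lemma~\ref{labels}(4), and $\mu[S]\le n^{3\kappa-1}$ by \eqref{sample}.
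\end{proof}

\section{The functional calculus on the spectrum}\label{support}

Let $\psi$ be an $\AC(Q)$ functional calculus for an operator $T$ on a reflexive space $X$. By \cite[Section 6]{AD2}, $\psi(f)=0$ whenever $f$ vanishes near $\sigma(T)$. If $F$ is a nonconstant real affine function then $\psi(F)$ is well-bounded of type~(B). It has a spectral family $E$, bounded by $2\norm\psi$, and $\psi(k\circ F)=\int k\,dE$ for absolutely continuous $k$. The integral is defined for all $k$ of bounded variation. If $k_i\to k$ pointwise, with bounded $\BV$ norms, then $\int k_i\,dE\to\int k\,dE$ strongly \cite[Chapter 17]{Dow}.

Suppose that $X$ is superreflexive. James \cite{J} proved that for each $M$ there are $q<\infty$ and $C$ such that $\sum\norm{u_i}^q\le C\norm{\sum u_i}^q$ for every finite basic sequence in $X$ with basis constant at most $M$. This applies to the nonzero increments of $E(\cdot)u$ over a partition. If $k$ is supported in $[s,t]$ then $\psi(k\circ F)=\psi(k\circ F)(E(t)-E(s))$. Hence there are $q\ge1$ and $C$, depending only on $X$ and $\norm\psi$, such that
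\begin{equation}\label{james}
 \sum_i\norm{\psi(k_i\circ F)u}^q\le C\norm u^q
\end{equation}
whenever the $k_i$ are absolutely continuous on $\mR$, have variation at most $2$, and are supported in nonoverlapping bounded intervals.

\begin{thm}\label{main}
Let $X$ be superreflexive and let $T\in B(X)$ have an $\AC(\sigma)$ functional calculus $\psi$. There is a constant $C$, depending only on $X$ and $\norm\psi$, such that
\[ \norm{\psi(f)}\le C\norm f_{\BV(\sigma(T))}\qquad(f\in\AC(\sigma)). \]
In particular, $T$ is an $\AC(\sigma(T))$ operator.
\end{thm}

\begin{proof}
After an affine change we may suppose that $\sigma$ lies in the interior of $Q$, and regard $\psi$ as defined on $\AC(Q)$. Put $K=\sigma(T)$. Let $p\in\CTPP([-2,2]^2)$ be real with $\norm p_{\BV(K)}\le\frac14$. Fix unit vectors $u\in X$ and $u^*\in X^*$, and for real $f$ put
\[ \phi(f)=\norm\psi^{-1}\operatorname{Re}\langle\psi(f)u,u^*\rangle . \]
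By density, the inequality will follow if we bound $|\phi(p)|$ by a constant which depends only on $q$. The map $f|K\mapsto\psi(f)$ is then a well-defined bounded homomorphism on a dense subalgebra of $\AC(K)$, and its extension is the required calculus.

Take $V$ and $v$ from Lemma~\ref{field}, and take $G_j$ and $\mu_j$ from Lemma~\ref{approx} with $\delta=1/j$. Let $\Theta_j$ be a smooth $1$-Lipschitz function which is bounded by $3/j$ and is the identity on $[-2/j,2/j]$. Put $h_j=\Theta_j\circ(p-G_j)$. Approximating $\Theta_j$ by polynomials in the $C^1$ norm shows that $h_j\in\AC(2D)$. The $h_j$ have uniformly bounded variation and tend to $0$ uniformly. Also $\phi(p)=\phi(h_j)+\phi(G_j)$, because $h_j=p-G_j$ near $K$.

Pass to a subsequence along which $\mu_j\to\mu_\infty$ and $|\nabla G_j\cdot v|V\to V'$ weak$^*$, and along which
\[ \nu(g)=\lim_j\phi(h_jg) \]
exists for every real $g\in\AC(Q)$. Then $\norm{V'}\le\frac12$. The product rule for variation gives $|\nu(g)|\lesssim_p\norm g_\infty$. So $\nu$ is a signed measure. It is supported in $K$, and
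\[ |\phi(p)|\le\norm\nu+2 . \]
We shall establish three properties of $\nu$.

First, \emph{$|\nu|$ vanishes on every line $\ell$}. We may assume that $\ell$ meets $Q$. Let $k_r=(1-|F_\ell|/r)_+$. As $r\to0$ the vectors $\psi(k_r)u$ converge in norm to a vector $u_0$ with $\psi(F_\ell)u_0=0$. Let $\Pi$ be the orthogonal projection onto $\ell$. If $f$ is a polynomial then $F_\ell$ divides $f-f\circ\Pi$, and so $\psi(f)u_0=\psi(f\circ\Pi)u_0$. By continuity this holds for all $f\in\AC(2D)$. For smooth $g$, the functions $(h_jg)\circ\Pi$ depend on one coordinate, have uniformly bounded variation and tend to $0$. Hence $\psi(h_jg)u_0\to0$, and $|\nu(gk_r)|\lesssim_{p,g}\norm{\psi(k_r)u-u_0}$. Letting $r\to0$ gives $\int_\ell g\,d\nu=0$, as required.

Second, with $a$ as in Section~\ref{covering},
\begin{equation}\label{dominate}
 |\nu|\le aV+V' .
\end{equation}
Indeed, if $g$ is smooth and is supported in the interior of $Q$ away from the edges of the triangulation, then Lemma~\ref{field} gives
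\[ |\phi(h_jg)|\le\int|g|\,(a+|\nabla G_j\cdot v|)\,dV+o(1). \]
The edges are null for $|\nu|$, so \eqref{dominate} follows.

Third, if $S\subseteq Q$ is open and convex, and $k\in\AC(Q)$ equals $1$ on $S$, then
\begin{equation}\label{local}
 |\nu|(S)\le\bigl(\mu_\infty[S]+\pi\Lip(p)\diam S\bigr)\norm{\psi(k)u}.
\end{equation}
To see this, let $g$ be smooth, with $|g|\le1$ and with support in a compact convex set $S'\subseteq S$. The increment of $h_jg$ along a segment equals its increment along the part of the segment in $S'$. So \eqref{upper} applies to $h_jg$, with the restriction of $\mu_j+(\Lip(p)+3\Lip(g)/j)\Lambda$ to the lines meeting $S'$. These lines form a closed set, and therefore
\[ \limsup_j\norm{h_jg}_{\BV(Q)}\le\mu_\infty[S]+\pi\Lip(p)\diam S . \]
Since $\psi(h_jg)u=\psi(h_jg)\psi(k)u$, this proves \eqref{local}.

On the lines meeting $D$ put $\mu=\mu_\infty+c\Lambda$, where $c\ge1/(2\pi)$ is chosen to give a probability measure. For $z,z'\in K$,
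\[ |p(z)-p(z')|\le\limsup_jd_{\mu_j}(z,z')\le\mu[\overline{zz'}]. \]
Apply Theorem~\ref{cover} with $m=\lceil40q\rceil$, and put $t=n^{3\kappa-1}$. Each of the polygons $S$ has $\diam S\le2\pi t$. It therefore lies in a square $J_i\times J_{i'}$, where $J_i=[8ti,8t(i+2)]$.

Let $k_i$ be the trapezoidal function which is $1$ on $J_i$ and is supported in $[8t(i-1),8t(i+3)]$. Call the square $J_i\times J_{i'}$ \emph{large} if both $\norm{\psi(k_i(x))u}$ and $\norm{\psi(k_{i'}(y))u}$ exceed $t^{1/(4q)}$. By \eqref{james} there are $O(t^{-1/2})$ large squares, so their union has $V$-measure $O(t^{1/2})$. By \eqref{local}, the polygons which lie in no large square have total $|\nu|$-measure
\[ \lesssim_pn^{1+5\kappa}t^{1+1/(4q)}\le n^{9\kappa-1/(4q)} , \]
and this tends to $0$. Use \eqref{dominate} on the union of $Z$ and the large squares, and let $n\to\infty$. We get $\norm\nu\le C_m+\frac12$, which completes the proof.
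\end{proof}

\begin{cor}
Let $T$ be an $\AC(\sigma_0)$ operator on a superreflexive space, and let $\sigma$ be compact. Then $T$ is an $\AC(\sigma)$ operator if and only if $\sigma(T)\subseteq\sigma$.
\end{cor}

Superreflexivity entered only through the existence of the spectral families and through \eqref{james}. The remaining sections show that the spectral families alone do not suffice.

\section{Staircases}\label{stairs}

A \emph{staircase} on an interval is a partition into finitely many closed intervals $R$, called \emph{rows}, with heights $Y(R)$ which increase strictly from left to right. Given finitely many strictly increasing continuous functions $\xi_a$, each with a weight, the \emph{steps} are the segments $\xi_a(R)\times\{Y(R)\}$. The \emph{crossing number} is the largest total weight of the steps met by a nonhorizontal line.

We shall use two simple facts. The first is \emph{stability}. For lines whose angle with the horizontal is bounded below, compactness shows that the crossing number remains an upper bound when the steps are replaced by small enough neighbourhoods. This applies to all lines which meet two different rows. In particular, a small change of the heights does not increase the crossing number.

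The second is \emph{insertion}. In a staircase with crossing number $c$, replace some rows by staircases with crossing numbers at most $c'$, compressed vertically by a large factor. The result has crossing number at most $\max\{2c,c'\}$. This is clear for a line which meets the replacement of only one row. For any other line stability applies, and the line meets at most two of the pieces of each old step.

\begin{lem}\label{gadget}
Let $L$ be a sufficiently large integer and let $P\ge L^{3L}$ be an integer. There are a staircase on $[0,1]$, piecewise affine functions $\xi_1\le\dots\le\xi_P$ which fix $0$ and $1$ and satisfy $|\xi_a'-1|\lesssim1/P$, measures $\mu'$ and $\mu''$ on lines, and $\eta>0$, with the following properties.
\begin{enumerate}
\item With weights $1/P$, the crossing number is $\lesssim P^4$.
\item $\norm{\mu'}\lesssim1/(LP^4)$ and $\norm{\mu''}\lesssim1/P$, and $\mu''$ is carried by horizontal lines.
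\item Suppose that $a\ne a'$, $r\in R$ and $r'\in R'$. If $z$ and $z'$ are within $\eta$ of $(\xi_a(r),Y(R))$ and $(\xi_{a'}(r'),Y(R'))$ respectively, then
\[ |x-x'|\lesssim|r-r'|+d_{\mu'+\mu''}(z,z'). \]
\end{enumerate}
\end{lem}

The point of the lemma is the factor $1/L$ in (2). It is gained by using the same lines at about $L$ different scales.

\begin{proof}
Put $\tau_j=P^{-4}(LP)^{-j}$. For a word $g$ of length $j-1\ge0$ in the letters $1,\dots,P$ put $\theta_g=\sum_{i=1}^{j-1}(g_i+\frac34)\tau_i$, and let
\[ B_g=\theta_g+[0,2\tau_{j-1}/L],\qquad A_{g,a}=\theta_g+[a\tau_j,(a+\tfrac12)\tau_j]. \]
The intervals $A_{g,1},B_{g1},\dots,A_{g,P},B_{gP}$ lie in $B_g$ in this order, and are at least $\tau_j/5$ apart. The numbers $\theta_g$ for words of length $i$ are at least $\tau_i$ apart. We call $\theta=\log(x/y)$ the \emph{angle} of a point.

We first build a staircase on $[0,2L^L]$. For $6\le j\le L$, \emph{block} $j$ is the interval $[L^j,L^j\exp(L^{-j})]$. Divide it into $2P^3$ intervals of logarithmic length $\lambda_j=L^{-j}P^{-3}/2$, and call alternate ones \emph{sweeps}. Divide each sweep into $P^{j-1}$ \emph{bands}, each made of $P^2$ rows of logarithmic length $\tau_j/2$. Index the bands of a sweep by the words $g$ of length $j-1$, in decreasing order of $\theta_g$. A row of band $g$ with left endpoint $r$ has height $re^{-\theta_g}$. On the sweeps put $\xi_a(r)=e^{a\tau_j}r$. The steps of $\xi_a$ in band $g$ then have their angles in $A_{g,a}$.

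At both ends of each sweep attach a \emph{transition} row of length $P^{-2-j}$. The remaining intervals are \emph{free} rows. Let $\xi_a(r)=r$ on free rows, and interpolate affinely on transition rows. Since $\xi_a(r)-r\lesssim P^{-3-j}$ on the sweeps of block $j$, we have $|\xi_a'-1|\lesssim1/P$. The heights defined so far increase, because $\lambda_j>\tau_0$. Give the other rows any heights which preserve this.

We claim that the crossing number is $\lesssim P^4$. There are at most $P^4$ rows outside the sweeps. In a row of a sweep, a line $\ell:x=\alpha y+\beta$ meets at most one step. So it suffices to show that $\ell$ meets steps in $\lesssim P^5$ such rows. Along $\ell$ we have $d\theta/d\log y=-\beta/x$. Between any two points at which $\ell$ meets sweeps of block $j$, therefore,
\begin{equation}\label{slope}
 |\Delta\theta|\asymp s_j|\Delta\log y|,\qquad\text{where }s_j=|\beta|L^{-j}.
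\end{equation}

Suppose that $s_j>1/P$. All the angles lie in $[0,\tau_0]$, so $|\Delta\log y|\lesssim P^{-3}$ and $\ell$ meets $\lesssim L^j$ sweeps of the block. If it meets two bands of one sweep whose words first differ in position $i$, by an amount $b\ge2$, then $|\Delta\theta|\asymp b\tau_i$ and $|\Delta\log y|\asymp b\tau_iPL^{i-j}$. Thus $s_j\asymp L^{j-i}/P$, which for large $L$ is possible for at most one $i$. At every other position, a given prefix has at most two continuations among the bands met. So at most $2^LP$ bands are met in each sweep, and $\lesssim L^L2^LP^3$ rows in the block. These blocks contribute $\lesssim P^5$ rows in total.

Suppose that $s_j\le1/P$. If $\ell$ met two bands $g\ne g'$ of one sweep, we would have $|\Delta\theta|\ge\frac12|\theta_g-\theta_{g'}|$ and $|\Delta\log y|\le2(P/L)|\theta_g-\theta_{g'}|$. For large $L$ this contradicts \eqref{slope}. So at most $P^2$ rows are met in each sweep, and we must show that $\lesssim P^3$ sweeps are met in all such blocks together. Put $d=s_j\lambda_j$. By \eqref{slope}, the angles at which $\ell$ meets sweeps $b$ places apart differ by $\asymp bd$.

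If $P^3d\ge\tau_{j-1}$, let $i\ge0$ be least with $\tau_i\le P^3d$. The angles in question lie in an interval of length $\lesssim P^3d$, and in the union of the $B_g$ with $g$ of length $i$. Each $B_g$ accounts for $\lesssim1+\tau_i/(Ld)$ sweeps. If $i=0$ there is just one $B_g$. If $i>0$ then $\tau_i>P^2d/L\ge Ld$, and $\lesssim P^3d/\tau_i$ of the $B_g$ are involved. In both cases $\lesssim P^3/L$ sweeps of the block are met, which gives $\lesssim P^3$ on summing over $j$.

If $P^3d<\tau_{j-1}$ then $|\beta|<2L^{2j}\tau_{j-1}\le\tau_{j-2}$. Any two angles at which $\ell$ meets sweeps differ by at most $|\beta|$, while angles from blocks $j'<j$ differ by at least $\tau_{j'}/5$. So if $\ell$ meets a sweep of block $j$, it meets no sweep of a block $j'\le j-3$. At most three blocks of this last kind are therefore met. This proves the claim.

Give mass $P^{-4-L}$ to each of the lines $\theta=\theta_g$ with $g$ of length $L$. Their total mass is $P^{-4}$. In a band of block $j$, those which separate the steps of $\xi_a$ from the steps of $\xi_{a'}$ have mass $|a-a'|P^{-4-j}\gtrsim|\xi_a(r)-\xi_{a'}(r)|$. Also put horizontal lines of mass $P^{-3-j}$ just above and just below each band of block $j$. Their mass is $\lesssim1/P$ times the length of the band. Note that the sweeps have total length $\asymp L$, and the transition rows have total length at most $P^{-4}$.

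Now rescale to $[0,1]$, scaling masses like lengths. Define a sequence of staircases, starting with this basic one, by inserting a scaled copy of the previous staircase, with its functions and lines, in each free row of the basic staircase. By the insertion rule the crossing numbers remain $\lesssim P^4$. The total length of the free rows decreases geometrically, and we stop when it is below $1/(LP^4)$. The sweeps have total length at most $1$. So the mass of the nonhorizontal lines and the length of the transition rows are both $\lesssim1/(LP^4)$. Let $\mu''$ consist of the horizontal lines. Let $\mu'$ consist of the others, together with Lebesgue measure on the vertical lines within $4|R|$ of $R$, for each free or transition row $R$. Then (1) and (2) hold.

For (3), take $\eta$ very small and note that
\[ |x-x'|\le|\xi_a(r)-\xi_{a'}(r)|+2|r-r'|+2\eta . \]
If $R$ lies in a band, the first and last terms are controlled by $d_{\mu'}(z,z')$ when $R'$ lies in the same band, and by $d_{\mu''}(z,z')$ when it does not. If $R$ is a free or transition row then $0\le\xi_b(r)-r\le|R|$ for all $b$. In that case either $|r-r'|\ge|R|$, so that $|x-x'|\lesssim|r-r'|$, or both $x$ and $x'$ are within $4|R|$ of $R$, so that $|x-x'|\le d_{\mu'}(z,z')$.
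\end{proof}

\section{An example on a reflexive space}\label{example}

For a functional $\phi$ on $\AC(Q)$ we write $f\phi$ for the functional $g\mapsto\phi(fg)$.

\begin{prop}\label{functional}
For every small $\eps>0$ there are a rectangle $Q$, a compact set $K$ in its interior, a functional $\phi\in\AC(Q)^*$ and a function $p$ holomorphic near $K$, such that
\begin{enumerate}
\item $\norm\phi\lesssim\eps$, $\phi(f)=0$ whenever $f$ vanishes near $K$, and $\phi(p)=1$;
\item on $K$ we have $|p|\le3$ and $|p(z)-p(z')|\le d_\mu(z,z')$, where $\norm\mu\lesssim1$;
\item the map $f\mapsto f\phi$ from $\AC(Q)$ to $\AC(Q)^*$ is weakly compact.
\end{enumerate}
\end{prop}

\begin{proof}
Starting from a large integer $P_0$, define for $n\ge0$
\[ \eps_n=\frac\eps{n+1},\quad L_n=\Bigl\lceil\frac{(n+1)^3}\eps\Bigr\rceil,\quad w_n=\frac1{P_0\cdots P_n},\quad P_{n+1}=\Bigl\lfloor\Bigl(\frac{\eps_n}{w_n}\Bigr)^{1/4}\Bigr\rfloor . \]
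By induction $P_{n+1}\ge w_n^{-1/5}\ge P_0^{(6/5)^n/5}$. Put $w_{-1}=w_0$. For large $P_0$ we have $P_{n+1}\ge L_n^{3L_n}$ and $w_{n-1}\le\eps_n$, and $\sum1/P_n$ is as small as we wish. Give $\Omega=\prod_{n\ge0}\{1,\dots,P_n\}$ the uniform product probability. Write $\omega|n=(\omega_0,\dots,\omega_n)$, with $\omega|(-1)=\omega|0$.

\emph{The construction.} We define partitions $\cR_n$ of $[0,1]$, each refining the one before, and piecewise affine functions $\xi_{\omega|n}$, no two of which agree at any point. For $R\in\cR_n$, the sets $\xi_{\omega|n}(R)$ with different $\omega|(n-1)$ will be disjoint. Start with $\cR_0=\{[0,1]\}$ and $\xi_{\omega|0}(r)=r+3\omega_0$.

Given stage $n$, divide each $R\in\cR_n$ into short intervals $I$ on which the $\xi_{\omega|n}$ are affine and have disjoint ranges. Transfer to $I$ the staircase of Lemma~\ref{gadget} with $L=L_n$ and $P=P_{n+1}$, and call the transferred functions $\xi_a^I$. Give each function $\xi_{\omega|n}\circ\xi_a^I$ the weight $w_{n+1}$.

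We may arrange that no nonhorizontal line meets steps over $I$ with three different values of $\omega|n$. Indeed, for fixed $r$ the numbers $\xi_{\omega|n}(r)$ are distinct. After an arbitrarily small generic change of the heights, no three points with distinct abscissae among these numbers, and with distinct ordinates among the heights, are collinear. This persists when the abscissae move slightly. By compactness of $[0,1]$, it therefore suffices to take the intervals $I$ short and to change the heights slightly on each. The staircase on $I$ then has crossing number $\lesssim w_nP_{n+1}^4\le\eps_n$.

A staircase with two rows, on any subinterval of $R$, has crossing number at most $2w_{n-1}$. By repeated insertion into such staircases, we combine the staircases on the intervals $I\subseteq R$ into a staircase on $R$, with heights $Y_{n+1}\in[0,1]$ and crossing number $\lesssim\eps_n$. These rows make up $\cR_{n+1}$. On $I$ put
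\[ \xi_{\omega|(n+1)}=\xi_{\omega|n}\circ\xi^I_{\omega_{n+1}}+\omega_{n+1}\zeta_n , \]
where $\zeta_n>0$ is small. This completes the inductive step.

All slopes stay in $[\frac12,2]$. By making $\zeta_n$, and all later intervals and shifts, small enough, we ensure that $\xi_\omega=\lim\xi_{\omega|n}$ is as close to $\xi_{\omega|n}\circ\xi^I_{\omega_{n+1}}$ as is needed below. We also require $|\xi_\omega(r)-r-3\omega_0|\le1/P_0$. In particular we arrange that, for $R\in\cR_n$, the ranges $\xi_\omega(R)$ lie in disjoint closed intervals $J(R,\omega|(n-1))$. Hence the probability that $\xi_\omega(r)$ lies in a given interval tends to $0$ with the length of the interval, uniformly in $r$ and in its position.

Let $Q=[0,3P_0+3]\times[-1,2]$, and choose $\frac12=\delta_1>\delta_2>\cdots$. Put $y_{[0,1]}=0$, and $y_{R'}=y_R+\delta_{n+1}Y_{n+1}(R')$ when $R'\in\cR_{n+1}$ is contained in $R\in\cR_n$. The \emph{strip} of $R\in\cR_n$ is the part of $Q$ where $y_R\le y\le y_R+2\delta_{n+1}$. Its parts over the intervals $J(R,\cdot)$ are the \emph{cells} of generation $n$. A line which meets two strips of one generation has angle with the horizontal bounded below. So, if the $\delta_n$ decrease quickly enough, the strips of each generation are disjoint and lie in those of the previous generation, and the following hold.
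\begin{enumerate}
\item[(a)] A line which meets the strips of two rows of $\cR_{n+1}$ contained in $R\in\cR_n$ meets an expected number $\lesssim\eps_n$ of the rectangles $\xi_\omega(R')\times[y_{R'},y_{R'}+2\delta_{n+2}]$ with $R'\in\cR_{n+1}$ and $R'\subseteq R$.
\item[(b)] A line which meets two strips of generation $n$ meets the segment $\{\xi_\omega(r)\}\times[y,y+2\delta_i]$ with probability at most $2^{-i}\eps_i/|\cR_i|$, for all $i>n$ and all $r$ and $y$.
\item[(c)] For $n\ge1$, a line which meets two cells of generation $n$ in one strip meets no other strip of that generation.
\end{enumerate}
Here (a) follows from stability, (b) from the last sentence of the previous paragraph, and (c) from the disjointness of the intervals $J(R,\cdot)$.

Let $K$ be the compact set of all points $(\xi_\omega(r),\lim y_{R_n})$, where the $R_n\in\cR_n$ are nested and have intersection $\{r\}$. Except at countably many $r$, the second coordinate is a function $Y(r)$, and this function is strictly increasing. Near the part of $K$ with a given $\omega_0$, let $p(z)=z-3\omega_0$.

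\emph{Proof of \textup{(1)}.} Let $\Gamma_\omega^N$ be the path made of the steps $\xi_\omega(R)\times\{y_R\}$, $R\in\cR_N$, joined by vertical \emph{risers}. A riser at a division point which first appears in $\cR_i$ has length at most $2\delta_i$. A line which avoids the vertices crosses steps and risers alternately. We claim that, for $R\in\cR_n$, $N\ge n$ and almost every line $\ell$,
\begin{equation}\label{rowcross}
 \mathbb E\,\#\{\text{steps of $\Gamma_\omega^N$ over $R$ crossed by $\ell$}\}\lesssim\eps_n .
\end{equation}
Consider the rows of $\cR_N$ in $R$ whose strips meet $\ell$. If there is at most one, the expectation is at most $w_{N-1}\le\eps_n$. Otherwise let $R^*\in\cR_k$, $n\le k<N$, be the smallest row containing them all. Then (a) applies to $R^*$. In each rectangle met, $\ell$ crosses at most one more step than risers, and by (b) the expected total number of these risers is at most $\eps_k$. This proves \eqref{rowcross}.

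Let $\phi_N(f)$ be the expected sum of the increments of $f$ along the steps of $\Gamma_\omega^N$. By \eqref{rowcross} and Lemma~\ref{lower}, $\norm{\phi_N}\lesssim\eps$. For $f\in C^1(Q)$,
\[ \phi_N(f)\to\phi(f)=\mathbb E\int_0^1\frac{\partial f}{\partial x}(\xi_\omega(r),Y(r))\,d\xi_\omega(r). \]
So $\phi$ extends to $\AC(Q)$ with $\norm\phi\lesssim\eps$. Multiplying approximating polynomials by a smooth cutoff shows that $\phi(f)=0$ if $f$ vanishes near $K$. Finally, $\phi(p)=\mathbb E(\xi_\omega(1)-\xi_\omega(0))=1$.

\emph{Proof of \textup{(2)}.} The bound $|p|\le3$ is clear, and Lebesgue measure on horizontal lines controls $\operatorname{Im}p$. Let $z,z'\in K$ have parameters $(\omega,r)$ and $(\omega',r')$. The horizontal lines at the heights $Y(s)$, with Lebesgue measure in $s$, control $|r-r'|$. This deals with the case $\omega=\omega'$. If $\omega_0\ne\omega_0'$, the values of $\operatorname{Re}p$ differ by at most $|r-r'|+2/P_0$. For this case we add the lines $x=3i+2$, $1\le i<P_0$, each with mass $2/P_0$.

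Suppose that $\omega$ and $\omega'$ first differ in position $n+1\ge1$. If the two points arise from the same interval $I$ of that stage, we use Lemma~\ref{gadget}(3). We may assume that all the perturbations made above amount to less than its $\eta$. For each $I$ and $\omega|n$ we add the appropriate affine image of $|I|\mu'$. For each $I$ we add the image of $|I|\mu''$, which does not depend on $\omega|n$.

If the points arise from different intervals $I$, there is an endpoint $r_0$ of one of these between $r$ and $r'$. All the $\xi_a^I$ fix $r_0$, so we may assume that $|\xi_\omega(r_0)-\xi_{\omega'}(r_0)|\le2^{-n}/|\cR_{n+1}|$. Then $|x-x'|$ exceeds this amount by at most $2|r-r'|$. We add a horizontal line of mass $2^{-n}/|\cR_{n+1}|$ between each pair of consecutive strips of generation $n+1$.

Since $w_nP_{n+1}^4\asymp\eps_n$, the total mass used is
\[ \lesssim1+\sum_n\Bigl(\frac1{\eps_nL_n}+\frac1{P_{n+1}}+2^{-n}\Bigr)\lesssim1 . \]
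A constant multiple of the resulting measure satisfies (2).

\emph{Proof of \textup{(3)}.} Fix $m,n\ge1$. For a cell $c$ of generation $n$, let $\Phi_c^N$ be the part of $\phi_N-\phi_n$ which comes from steps in $c$. These functionals converge weak$^*$ to some $\Phi_c$ as $N\to\infty$. Choose $z_c\in c$. For polynomials $f,g$ of norm at most $1$ put $h_c=(f-f(z_c))(g-g(z_c))$. As $\Phi_c(1)=0$,
\begin{equation}\label{split}
 \phi(fg)=\phi_n(fg)+\sum_c\bigl(f(z_c)\Phi_c(g)+g(z_c)\Phi_c(f)\bigr)+\sum_c\Phi_c(h_c).
\end{equation}
The functional $\phi_n$ is a finite measure, so $f\mapsto f\phi_n$ factors through $L^2(|\phi_n|)$. The second term defines an operator of finite rank. It is therefore enough to show that $|\sum_c\Phi_c^N(h_c)|\lesssim1/m+m\eps_n$ for all $N>n$, for then $f\mapsto f\phi$ is a norm limit of weakly compact operators.

Let $o_c\le2$ be the larger of the oscillations of $f$ and $g$ on $c$. Increments within $c$ satisfy $|\Delta h_c|\le o_c(|\Delta f|+|\Delta g|)$. Call $c$ \emph{rough} if $o_c>4/m$. By \eqref{rowcross} for $[0,1]$ and Lemma~\ref{lower}, the cells which are not rough contribute $\lesssim1/m$.

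Fewer than $m$ strips contain $m$ or more rough cells. Otherwise we could choose $m^2$ segments in different cells, $m$ in each of $m$ strips, with $|\Delta f|+|\Delta g|>4/m$ on each. By (c) no line crosses more than $m$ of them, which contradicts Lemma~\ref{lower}. By \eqref{rowcross}, the rough cells in these exceptional strips contribute $\lesssim m\eps_n$.

For the remaining rough cells we use risers in place of steps. The part of $\Gamma^N_\omega$ over $R\in\cR_n$ begins and ends vertically above the endpoints of the step of $\Gamma_\omega^n$ over $R$. So $\Phi_c^N$ is also an expected signed sum of increments along the risers of this path and along two further vertical segments of length at most $2\delta_{n+1}$. By (b), a line which meets two strips of generation $n$ crosses an expected number $\lesssim\eps_n$ of all these vertical segments. A line which meets only one strip meets fewer than $m$ of the cells under consideration, each of probability $w_{n-1}$. By alternation and \eqref{rowcross}, almost every such line crosses an expected number $\lesssim\eps_n+mw_{n-1}$ of their vertical segments. By Lemma~\ref{lower} these cells also contribute $\lesssim m\eps_n$.
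\end{proof}

\begin{thm}\label{reflexive}
There is an operator $T$ on a separable reflexive Banach space which has a contractive $\AC(\sigma)$ functional calculus for a square $\sigma$, but which is not an $\AC(\sigma(T))$ operator.
\end{thm}

\begin{proof}
Take $Q$, $K$, $\phi$ and $p$ from Proposition~\ref{functional}. Let $\mathcal B$ be the unit ball of $\AC(Q)^*$, and let $\mathcal W=\{f\phi/\norm\phi:\norm f\le1\}$. This set is absolutely convex and relatively weakly compact. Let $|\cdot|_k$ be the gauge of $2^k\mathcal W+2^{-k}\mathcal B$. By \cite{DFJP}, the functionals for which the norm $(\sum_{k\ge1}|\cdot|_k^2)^{1/2}$ is finite form a reflexive space. This norm is at most $1$ on $\mathcal W$, and is at least a third of the norm of $\AC(Q)^*$. Let $X_\eps$ be the closed span of $\mathcal W$ in this space. It is separable, since $\AC(Q)$ is.

Multiplication by a function of norm at most $1$ preserves $\mathcal W$ and $\mathcal B$. It thus defines a contractive unital homomorphism $\psi_\eps:\AC(Q)\to B(X_\eps)$, which annihilates the functions vanishing near $K$. So $T_\eps=\psi_\eps(\lam)$ has its spectrum in $K$. By Cauchy's formula, $\psi_\eps$ agrees with the holomorphic functional calculus. Hence
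\[ \norm{p(T_\eps)}\ge\frac{|\phi(p)|}{3\norm\phi}\gtrsim\frac1\eps . \]

Do this for a sequence of values of $\eps$ tending to $0$. Using maps $z\mapsto\alpha z+\beta$ with $\alpha>0$, place the resulting rectangles $Q_i$ in disjoint vertical strips inside a square $\sigma$, so that they converge to $0$ from the right. Let $T=\bigoplus T_i$ act on the $\ell^2$-sum of the corresponding spaces. Then $f\mapsto\bigoplus\psi_i(f|Q_i)$ is a contractive $\AC(\sigma)$ functional calculus for $T$, and $\sigma(T)\subseteq\{0\}\cup\bigcup K_i$.

Extend $p_i$ by zero near $0$ and near the other sets $K_j$. Adding two vertical lines to the measure in Proposition~\ref{functional}(2), we see from \eqref{upper} that $\norm{p_i}_{\BV(\sigma(T))}\lesssim1$. By Cauchy's formula again, any $\AC(\sigma(T))$ functional calculus for $T$ would send $p_i$ to $p_i(T)$. Since $\norm{p_i(T)}\to\infty$, there is no such calculus.
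\end{proof}

Theorems~\ref{main} and~\ref{reflexive} do not determine every space on which the conjecture holds.

\begin{quest}
For which Banach spaces $X$ that are not superreflexive is every $\AC(\sigma)$ operator $T\in B(X)$ an $\AC(\sigma(T))$ operator?
\end{quest}

\end{document}
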